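\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,url}
\usepackage[T1]{fontenc}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}

\newenvironment{Proof}{\par\noindent{\sc Proof:}}%
                      {\hspace*{\fill}\nobreak$\Box$\par\medskip}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Proposition]{Example}

\renewcommand{\baselinestretch}{1.1}

\begin{document}

\title[Everywhere good reduction for a family of genus two curves]%
{A short proof of everywhere good reduction for a family of genus two curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\k{a}browski and Sadek found an infinite family of genus two curves over $\Q$, each of which acquires everywhere good reduction over a real and an imaginary quadratic field. We give a short elementary proof of their theorem, based on a sextic whose derivative factors. We also prove that the Jacobian of every curve in the family has geometric endomorphism ring $\Z$, and is therefore absolutely simple. All the calculations can be checked by hand.
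\end{abstract}

\maketitle

\section{Introduction}

Fontaine \cite{Fontaine} and Abrashkin \cite{Abrashkin} proved that every nonzero abelian variety over $\Q$ has a prime of bad reduction. Some larger fields share this property, see \cite{BK} for recent results, but many quadratic fields do not. For elliptic curves, see for instance \cite{Setzer}. In dimension two, Demb\'el\'e and Kumar \cite{DK,Dembele} used Hilbert modular forms to find examples with everywhere good reduction over real quadratic fields, and an example over an imaginary quadratic field appears in \cite{BDPS}.

The first infinite family of genus two curves with everywhere good reduction over quadratic fields is due to D\k{a}browski and Sadek \cite{DS}. Starting from a sextic of Malmendier and Shaska \cite{MS}, they wrote down curves $C_t$ over $\Q$, $t\in\Z$, and proved that $C_t$ has everywhere good reduction over both fields
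\[\Q\left(\sqrt{\pm\left(729(20t-3)^5-3200000\right)}\right),\]
see \cite[Theorem 7.1]{DS}. Their proof uses Igusa's criterion for potential good reduction, Liu's results on minimal equations and on the extension over which good reduction is attained, and a case analysis of the possible minimizing transformations. They also showed that the Jacobian of $C_t$ has endomorphism ring $\Z$ for infinitely many $t$, see \cite[Corollary 7.3]{DS}. This part combines a computer calculation of a Galois group, Hilbert's irreducibility theorem, and a theorem of Zarhin \cite{Zarhin}.

In this note we prove both results directly. Theorem \ref{thm:good} is the statement on good reduction, for the same curves, the same fields and all integers $t$. Theorem \ref{thm:end} gives the statement on endomorphisms, now for every $t$. We also verify that infinitely many distinct real fields and infinitely many distinct imaginary fields occur. No result of \cite{DS} is used.

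The main point is that over either quadratic field the curve $C_t$ has an equation
\[y^2=F(x),\qquad F=U^2-6xUV-9bV^2,\qquad F'=-30\,UV,\]
where $U$ is a cubic, $V$ is a quadratic and $b$ is a constant. When $30b\ne0$, a multiple root of $F$ must therefore be a common root of $U$ and $V$, and one polynomial division rules this out. This treats all primes not dividing $30(20t-3)$ at once. At the remaining primes the original equation is visibly smooth. We need neither invariants nor minimal models, and we compute no discriminant. The endomorphism ring is then read off from the reductions at $2$ and $5$, which are geometrically independent of $t$.

The idea of moving a sixfold root to the origin and rescaling by a square root comes from \cite[\S5]{DS}, and the one-parameter sextic in (\ref{eq:shift}) is essentially that of \cite{MS}. Comparing two reductions is a standard way to bound an endomorphism ring, see \cite{Stoll} and \cite[\S7]{CMSV}. The argument at $2$ is an instance of the known fact that a simple abelian surface of $p$-rank one over a finite field is absolutely simple, see \cite{MN}. We have not found the two identities for $F$ in the literature.

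\section{Preliminaries on curves and Jacobians}
\label{sec:prelim}

An equation $y^2+Q(x)y=P(x)$ with $\deg Q\le3$ and $\deg P\le6$ stands for the projective curve obtained by adding the chart with coordinates $u=1/x$, $v=y/x^3$. In characteristic different from $2$, this curve is smooth of genus two if $4P+Q^2$ is separable of degree $6$.

A genus two curve over a number field has {\em good reduction} at a prime $\mathfrak p$ if it has such an equation with $\mathfrak p$-integral coefficients and smooth reduction. The equation may depend on $\mathfrak p$. Good reduction is preserved by extension of the base field. It implies that the Jacobian has good reduction, and that it reduces to the Jacobian of the reduced curve.

For an abelian variety $A$, we write $\End(A)$ for its ring of endomorphisms over an algebraic closure, and we put $\End^0(A)=\End(A)\otimes\Q$. The following classical facts are needed only in \S\ref{sec:end}.
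\begin{itemize}
\item[(A)] If an abelian variety $A$ over a number field has good reduction $\overline A$ at some prime, then $\End^0(A)$ embeds in $\End^0(\overline A)$ as a $\Q$-algebra, see \cite[\S11]{Shimura}.
\item[(B)] Let $A$ be an abelian variety over a finite field $k$, with Frobenius endomorphism $\pi$. If the characteristic polynomial of $\pi$ has no multiple root, then the algebra of endomorphisms of $A$ defined over $k$ is $\Q[\pi]$, see \cite[Theorem 2(c)]{Tate}.
\item[(C)] Let $A$ be the Jacobian of a genus two curve $y^2=h(x)$ over $\F_p$, $p$ odd. Write $h^{(p-1)/2}=\sum c_mx^m$ and let $H=(c_{ip-l})_{1\le i,l\le2}$ be the Cartier--Manin matrix. Then $\varprojlim A[p^n](\overline{\F}_p)\cong\Z_p^r$, where $r$ is the rank of $H^2$, see \cite{Serre} and \cite[\S\S2--3]{AH}.
\end{itemize}

\section{A family of separable sextics}

For elements $a,b$ of a field, we set
\begin{align*}
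F_{a,b}(x)={}&-5x^6+12ax^5-15bx^4+80abx^3\\
&+15b(3b-4a^2)x^2-60ab^2x+b^2(4a^2-9b).
\end{align*}
If $x,a,b$ are given the weights $1,1,2$, then every term has weight $6$. Thus
\begin{equation}\label{eq:scale}
F_{\mu a,\,\mu^2b}(\mu x)=\mu^6F_{a,b}(x).
\end{equation}

\begin{Proposition}\label{prop:sep}
If $30\,b\,(a^2+b)\ne0$, then $F_{a,b}$ is separable of degree $6$.
\end{Proposition}
\begin{Proof}
Put $U=x^3+3bx-2ab$ and $V=x^2-2ax-b$, so that
\[UV=x^5-2ax^4+2bx^3-8abx^2+b(4a^2-3b)x+2ab^2.\]
Expanding, one finds
\[F_{a,b}=U^2-6xUV-9bV^2,\qquad F_{a,b}'=-30\,UV.\]
At a multiple root of $F_{a,b}$, the second identity shows that one of $U,V$ vanishes. The first then shows that both do. Since
\[U-(x+2a)V=4(a^2+b)x,\]
this root is $0$. But $V(0)=-b\ne0$.
\end{Proof}

\section{Everywhere good reduction over quadratic fields}

Let $t$ be an integer, and set
\[j=20t-3,\qquad N=20^5=3200000,\qquad D=D(t)=729j^5-N.\]
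The curve $C_t$ of \cite[Theorem 7.1]{DS} is given by $y^2-x^2y=P(x)$, where
\begin{align*}
P(x)={}&(40960000000000-14580000000j^5+531441j^{10})\,x^6\\
&-(86400000000j^2-39366000j^7)\,x^5\\
&-\left(48600000j^4+(1+177147j^9)/4\right)x^4\\
&+(320000000j+291600j^6)\,x^3-1350000j^3x^2\\
&+(1600000+243j^5)\,x-500j^2.
\end{align*}
Since $j\equiv1\bmod4$, we have $P\in\Z[x]$. Since $j\equiv2\bmod5$, we have $D\equiv3\bmod5$, so neither $D$ nor $-D$ is a square. Hence $\Q(\sqrt D)$ and $\Q(\sqrt{-D})$ are quadratic fields, one real and one imaginary.

\begin{Theorem}[D\k{a}browski--Sadek]\label{thm:good}
For every integer $t$, the curve $C_t$ has genus two and has everywhere good reduction over each of the fields $\Q(\sqrt{\pm D})$.
\end{Theorem}
\begin{Proof}
Completing the square, we write $C_t$ as $y^2=f(x)$, where $f=4P+x^4$, that is,
\begin{align*}
f(x)={}&(2^{24}5^{10}-2^{10}3^65^7j^5+2^23^{12}j^{10})\,x^6-(2^{15}3^35^8j^2-2^63^95^3j^7)\,x^5\\
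&-(2^83^55^5j^4+3^{11}j^9)\,x^4+(2^{14}5^7j+2^63^65^2j^6)\,x^3\\
&-2^63^35^5j^3x^2+(2^{11}5^5+2^23^5j^5)\,x-2^45^3j^2.
\end{align*}

{\em Primes not dividing $30j$.} Put $T=3^6j^5/N$ and $e=T-1=D/N$. A comparison term by term gives $x^6f\left(9j^2/(8000x)\right)=(20j)^2G(x)$, where
\begin{align*}
G(x)={}&-5x^6+(12T+18)x^5-75Tx^4+(80T^2+20T)x^3\\
&-(60T^3+15T^2)x^2+(60T^3-30T^2)x+4T^4-25T^3+16T^2.
\end{align*}
Expanding $G$ about $1$, we get
\begin{equation}\label{eq:shift}
\begin{split}
G(1+x)={}&-5x^6+12ex^5-15ex^4+80e^2x^3\\
&+15e^2(3-4e)x^2-60e^3x+e^3(4e-9).
\end{split}
\end{equation}
This is $F_{e,e}(x)$, so $C_t$ is isomorphic over $\Q$ to $y^2=F_{e,e}(x)$.

Now fix a sign, and put $a=\sqrt{\pm D}$, $b=\pm N$ and $\mu=e/a$. Then $\mu a=\mu^2b=e$. By (\ref{eq:scale}), the substitution $(x,y)\mapsto(\mu x,\mu^3y)$ shows that $C_t$ is described over $K=\Q(a)$ by the integral equation
\begin{equation}\label{eq:model}
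y^2=F_{a,b}(x),\qquad\text{where}\quad b=\pm20^5,\quad a^2+b=\pm3^6j^5.
\end{equation}
Proposition \ref{prop:sep}, applied to $K$ and to its residue fields, shows that $C_t$ has genus two and has good reduction at every prime of $K$ not dividing $30j$.

{\em Primes $p$ dividing $30j$.} Here the original equation already has smooth reduction over $\Q$. For odd $p$ we check that $f$ is separable of degree $6$ modulo $p$.
\begin{itemize}
\item[i)] If $p>5$ and $p\mid j$, then $f\equiv2^{11}5^5\,x\,(2^{13}5^5x^5+1)$, which is separable.
\item[ii)] If $p=5$, then $f\equiv x(x^5+x^3-1)$. The second factor does not vanish at $0$, and its derivative is $3x^2$.
\item[iii)] If $p=3$, then $f\equiv x^6-jx^3+x+j^2$, whose derivative is $1$.
\item[iv)] If $p=2$, then the two charts reduce to
\[y^2+x^2y=x^6+\varepsilon x^4+x,\qquad v^2+uv=1+\varepsilon u^2+u^5,\]
with $\varepsilon\in\F_2$. In the first, the partial derivative with respect to $x$ is $1$. The only point left is $(u,v)=(0,1)$, where the partial derivative $v+u^4$ with respect to $u$ is again $1$.
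\end{itemize}
This accounts for all primes of $K$.
\end{Proof}

\begin{Example}
For $t=0$ we have $j=-3$ and $D=-3377147$. In (\ref{eq:model}) we take $(a,b)=(\sqrt{3377147},-20^5)$ or $(\sqrt{-3377147},20^5)$, and $a^2+b=\pm3^{11}$. So (\ref{eq:model}) is smooth away from $30$, while the original equation is smooth at $2$, $3$ and $5$.
\end{Example}

\begin{Corollary}\label{cor:fields}
Infinitely many real and infinitely many imaginary quadratic fields occur in Theorem \ref{thm:good}.
\end{Corollary}
\begin{Proof}
Let $p>5$ be any of the infinitely many primes with $p\not\equiv1\bmod5$. Every unit modulo $p^2$ is a fifth power, so we can choose $t$ with $729(20t-3)^5\equiv N+p\bmod p^2$. Then $p$ divides $D(t)$ exactly once, and hence ramifies in both fields $\Q(\sqrt{\pm D(t)})$. Only finitely many primes ramify in a given field.
\end{Proof}

\section{Endomorphisms of the Jacobians}
\label{sec:end}

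\begin{Theorem}\label{thm:end}
For every integer $t$, the Jacobian $J_t$ of $C_t$ satisfies $\End(J_t)=\Z$. In particular, $J_t$ is absolutely simple.
\end{Theorem}
\begin{Proof}
Put $L=\End^0(J_t)$. We use the reductions iv) and ii) above. The first will show that either $L=\Q$ or $L$ contains $\sqrt{17}$, and the second will exclude the latter case.

{\em Reduction at $2$.} Choose $\theta\in\F_4$ with $\theta^2+\theta=\varepsilon$. The substitution $y=x^2(w+x+\theta)$ turns the curve in iv) into
\[\Gamma:\ w^2+w=x+x^{-3}.\]
The smooth projective model of $\Gamma$ has one point above each of $x=0,\infty$, and two $\F_2$-points above $x=1$. It has no $\F_4$-point above $x\in\F_4\setminus\F_2$, since there $x+x^{-3}=x+1\notin\F_2$. Thus $\#\Gamma(\F_2)=\#\Gamma(\F_4)=4$, and Frobenius on the Jacobian of $\Gamma$ has characteristic polynomial
\[\chi(z)=z^4+z^3+2z+4.\]
Let $\pi$ be a complex root of $\chi$, and put $\beta=\pi+2/\pi$. Then $\beta^2+\beta-4=0$, so $\beta=(-1\pm\sqrt{17})/2$. As $\beta^2<8$, the number $\pi$ is not real. Hence $M=\Q(\pi)$ is a quartic field containing $\Q(\sqrt{17})$.

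By the Newton polygon, the roots of $\chi$ have $2$-adic valuations $0,\frac12,\frac12,1$. So $\chi$ has a root in $\Q_2$ but does not split there. Therefore $M$ is not Galois over $\Q$, and $\Q(\sqrt{17})$ is its only quadratic subfield. Moreover, for each $n\ge1$ the characteristic polynomial of $\pi^n$ has exactly one root that is a $2$-adic unit. Being a power of an irreducible polynomial, it is irreducible. By (B), the Jacobian of $\Gamma$ has endomorphism algebra $M$ over every $\F_{2^n}$. By (A), $L$ is a subfield of $M$. So either $L=\Q$ or $\sqrt{17}\in L$.

{\em Reduction at $5$.} The curve in ii) is $y^2=x^6+x^4-x$, and
\[(x^6+x^4-x)^2=x^{12}+2x^{10}+x^8-2x^7-2x^5+x^2.\]
Its Cartier--Manin matrix is
\[\begin{pmatrix}c_4&c_3\\c_9&c_8\end{pmatrix}=\begin{pmatrix}0&0\\0&1\end{pmatrix}.\]
By (C), the $5$-adic Tate module of its Jacobian is $\Z_5$. By (A), the action on this module gives a homomorphism of $\Q$-algebras $L\to\Q_5$. But $17\equiv2\bmod5$ is not a square in $\Q_5$. Hence $L=\Q$, and $\End(J_t)=\Z$.
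\end{Proof}

\section{Final remarks}

(i) Demb\'el\'e \cite[p.~1382]{Dembele} asked for an abelian surface over a real quadratic field with everywhere good reduction and endomorphism ring $\Z$. The first answer was given in \cite{DS}. By Theorems \ref{thm:good} and \ref{thm:end}, every $J_t$ is such a surface over $\Q(\sqrt{|D(t)|})$.

(ii) The proof of Theorem \ref{thm:good} never factors $D(t)$, so it makes no difference whether $D(t)$ is squarefree. On the other hand, it is tailored to the family $C_t$. The general criteria and the algorithm of \cite[\S\S4--6]{DS}, which also produce curves outside this family, are not treated here.

\begin{thebibliography}{99}

\bibitem{Abrashkin} V. A. Abrashkin, {\em Galois modules of group schemes of period $p$ over the ring of Witt vectors}, Math. USSR-Izv. {\bf 31} (1988), 1--46.

\bibitem{AH} J. D. Achter and E. W. Howe, {\em Hasse--Witt and Cartier--Manin matrices: a warning and a request}, Contemp. Math. {\bf 722} (2019), 1--18; corrected version, arXiv:1710.10726.

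\bibitem{BDPS} T. Berger, L. Demb\'el\'e, A. Pacetti and M. H. \c{S}eng\"un, {\em Theta lifts of Bianchi modular forms and applications to paramodularity}, J. Lond. Math. Soc. {\bf 92} (2015), 353--370.

\bibitem{BK} A. Brumer and K. Kramer, {\em Fields with no everywhere good abelian varieties}, arXiv:2603.17708.

\bibitem{CMSV} E. Costa, N. Mascot, J. Sijsling and J. Voight, {\em Rigorous computation of the endomorphism ring of a Jacobian}, Math. Comp. {\bf 88} (2019), 1303--1339.

\bibitem{DS} A. D\k{a}browski and M. Sadek, {\em Genus two curves with everywhere good reduction over quadratic fields}, Ann. Sc. Norm. Super. Pisa Cl. Sci.; arXiv:2109.00616. Statement numbers refer to the arXiv version.

\bibitem{Dembele} L. Demb\'el\'e, {\em On the existence of abelian surfaces with everywhere good reduction}, Math. Comp. {\bf 91} (2022), 1381--1403.

\bibitem{DK} L. Demb\'el\'e and A. Kumar, {\em Examples of abelian surfaces with everywhere good reduction}, Math. Ann. {\bf 364} (2016), 1365--1392.

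\bibitem{Fontaine} J.-M. Fontaine, {\em Il n'y a pas de vari\'et\'e ab\'elienne sur $\Z$}, Invent. Math. {\bf 81} (1985), 515--538.

\bibitem{MN} D. Maisner and E. Nart, {\em Abelian surfaces over finite fields as Jacobians}, with an appendix by E. W. Howe, Experiment. Math. {\bf 11} (2002), 321--337.

\bibitem{MS} A. Malmendier and T. Shaska, {\em A universal genus-two curve from Siegel modular forms}, SIGMA {\bf 13} (2017), Paper 089.

\bibitem{Serre} J.-P. Serre, {\em Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico City, 1958, 24--53.

\bibitem{Setzer} B. Setzer, {\em Elliptic curves with good reduction everywhere over quadratic fields and having rational $j$-invariant}, Illinois J. Math. {\bf 25} (1981), 233--245.

\bibitem{Shimura} G. Shimura, {\em Abelian varieties with complex multiplication and modular functions}, Princeton University Press, 1998.

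\bibitem{Stoll} M. Stoll, {\em Two simple $2$-dimensional abelian varieties defined over $\Q$ with Mordell--Weil group of rank at least $19$}, C. R. Acad. Sci. Paris S\'er. I {\bf 321} (1995), 1341--1345.

\bibitem{Tate} J. Tate, {\em Endomorphisms of abelian varieties over finite fields}, Invent. Math. {\bf 2} (1966), 134--144.

\bibitem{Zarhin} Yu. G. Zarhin, {\em Hyperelliptic Jacobians without complex multiplication}, Math. Res. Lett. {\bf 7} (2000), 123--132.

\end{thebibliography}

\end{document}
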